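# Signature Trees for the Topological Classification of Intersections of Three Real Quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to a generic net of real quadrics in $n$ variables a labelled tree, its *signature tree*, which records the ovals of the curve of singular members, the signatures between them, and one sign for each oval. Let $X\subset\mathbb{RP}^{n-1}$ be the intersection of the net and $Z\subset S^{n-1}$ its double cover. We show that the tree always gives the integral cohomology of $Z$. If every form of the net has at least $n/3+4$ positive eigenvalues, the tree determines $X$ up to ambient isotopy and reflection. Under a weaker hypothesis, and apart from two special configurations, $Z$ is homeomorphic to an explicit connected sum of products of two spheres and boundaries of thickened Moore spaces of order 2 or 4. The tree can be computed in polynomial time with rational arithmetic.

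## 1. Introduction

Systems of quadratic equations occur throughout geometric computing, optimization and real algebraic geometry, and one would like to read the shape of their solution sets from linear algebra. Tu, Wang, Mourrain and Wang [18] did this for two quadrics in $\mathbb{RP}^3$, using the sequence of signatures along the pencil. They ended by asking how the plane curve of singular members of a *net* governs the intersection of three quadrics in any dimension. We answer this question for generic nets in a wide range of signatures.

Let $A_1,A_2,A_3$ be real symmetric $n\times n$ matrices. Put
$$q(x)=(x^TA_1x,\;x^TA_2x,\;x^TA_3x),\qquad Z=\{x\in S^{n-1}:q(x)=0\},\qquad X=Z/\pm1 .$$
For $\omega\in\mathbb R^3$ let $A(\omega)=\sum\omega_kA_k$, and let $\operatorname{ind}\omega$ be its number of positive eigenvalues. The *characteristic curve* is $\Gamma=\{\omega\in S^2:\det A(\omega)=0\}$. The net is *regular* if $0$ is a regular value of $\det A$ on $S^2$. Regular nets are dense, so every transverse intersection of three quadrics is isotopic to that of a regular net. We consider only regular nets and write $m=n-4$ for the dimension of $Z$.

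Two numbers measure the spread of the signatures:
$$\nu=\min_{\omega\ne0}\operatorname{ind}\omega,\qquad e=\min_{\omega,\omega'\neq0}\big(\operatorname{ind}\omega+\operatorname{ind}\omega'-\operatorname{ind}(\omega+\omega')\big).$$
We call $e$ the *excess*. The index is subadditive and at most $n-\nu$, so $\max(0,3\nu-n)\le e\le\nu$.

We prove three results.

1. For every regular net, the signature tree gives the integral cohomology of $Z$ below the top degree (Theorem 1). The torsion is killed by 4, and $\mathbb Z/4$ occurs.
2. If $3\nu\ge n+12$, the tree determines $X\subset\mathbb{RP}^{n-1}$ up to ambient isotopy and reflection (Theorem 2).
3. If $e\ge12$, we identify the manifold $Z$ explicitly (Theorem 3). For one configuration with $n$ odd, one highly connected summand is left unidentified.

These hypotheses are mild. For independent GOE matrices, $\nu/n\to1/2$ in probability; this follows from the semicircle law on a fine finite subset of $S^2$ and the usual norm bound. Moreover, for even $n$, every nonsingular plane curve of degree $n$ with real points is, after a small perturbation, the characteristic curve of a net with prescribed directions of index jumps [8, Theorem 3.5.3]. Alternating the jumps gives $\nu\ge n/2-1$. Thus for even $n\ge30$, every nonempty arrangement of ovals of degree $n$ occurs in the range of Theorem 2.

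Theorem 3 does need a hypothesis. The equations $|x_1|^2=\dots=|x_4|^2$, with $x_k\in\mathbb R^a$ and $a\ge2$, define a product of four spheres, and so do their regular perturbations. These nets have $e=0$, and a fourfold cup product shows that $Z$ is not one of our connected sums.

Our method does not deform one net into another through nets, which would lead to Hilbert's sixteenth problem. Instead we use the negative eigenspaces of $A(\omega)$ to build a set on which a smooth extension of $q$ can be made nonzero. The zero set of that extension is a cobordism lying in a space of known homotopy type, and surgery theory applies to it.

Section 2 defines the tree, and Section 3 computes cohomology. Section 4 constructs the cobordisms. Sections 5 and 6 classify $X$ and $Z$. Section 7 gives the algorithm and an example, and Section 8 concludes. Two homotopy-theoretic lemmas are proved in the appendix.

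### 1.1 Related work

Smooth intersections of two quadrics in a sphere were classified by Wall [20], López de Medrano [14], and Gómez Gutiérrez and López de Medrano [10]. For more quadrics, Bosio and Meersseman [6] and Gitler and López de Medrano [9] obtained connected sum decompositions for families of *diagonal* systems, using the associated polytopes. A generic net is not diagonalizable.

For general systems, Agrachev [2] related the complement of the intersection to the index function. He and Lerario [3] developed the resulting mod 2 spectral sequence and computed its second differential. Section 3 is an integral version of their construction for nets. Basu, Pasechnik and Roy [4] use the same construction to compute Betti numbers in polynomial time for a fixed number of quadrics.

For nets, Degtyarev, Itenberg and Kharlamov [8] bounded the number of components, Lerario [13] bounded the total Betti number, and Krasnov [12] computed mod 2 cohomology in dimension four. We know of no earlier classification of general nets up to homeomorphism or isotopy in unbounded dimension.

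The idea of repairing self-intersections by cells of ever smaller dimension is due to Stallings [17] and Zeeman [22]. Section 4 introduces a version controlled by convexity in the parameter sphere.

## 2. Preliminaries

### 2.1 Regular nets

**Lemma 1.** *For a regular net, $A(\omega)$ has corank one along $\Gamma$, and $0$ is a regular value of $q|S^{n-1}$. If $\nu\ge6$, then $Z$ is nonempty, connected and simply connected.*

**Proof.** The differential of $\det A$ vanishes where the corank exceeds one. Where the kernel is $\mathbb Rx$, it is a nonzero multiple of $q(x)$. A critical point $x\in Z$ of $q$ would lie in some $\ker A(\omega)$ with $\omega\in S^2$, contradicting regularity.

Let $x\notin Z$ be a critical point of $|q|^2/2$ on $S^{n-1}$, and put $\omega=q(x)$. Then $A(\omega)x=|\omega|^2x$, and the Hessian is
$$\xi\mapsto|dq_x(\xi)|^2+2\xi^T(A(\omega)-|\omega|^2I)\xi .$$
It is negative definite on the intersection of $\ker dq_x$ with the negative eigenspace of $A(\omega)$, which has dimension at least $\nu-3$. After a small Morse perturbation, $S^{n-1}$ is therefore obtained from a tubular neighbourhood of $Z$ by attaching handles of index at least 3. ∎

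### 2.2 Signature trees

The curve $\Gamma$ is a union of disjoint circles, and it carries the line bundle $L=\ker A(\omega)$. The components of $S^2\setminus\Gamma$ are called *regions*.

**Definition.** The *signature tree* has one vertex for each region, labelled by its index, and one edge for each circle. An edge is *marked* if $L$ is nonorientable along the circle. The tree carries the involution induced by $\omega\mapsto-\omega$. Isomorphisms must respect labels, marks and the involution.

Adjacent labels differ by one, and antipodal labels add up to $n$. If $\Gamma\neq\emptyset$, a region is a *minimum* if all its neighbours have higher index, a *maximum* if all have lower index, and *mixed* otherwise.

A region is *twisted* if the negative eigenbundle, or equivalently the positive one, is nonorientable over it. Crossing a circle changes $w_1$ of that bundle along the circle by $w_1(L)$. Also, the values of $w_1$ on the boundary circles of a region add up to zero. By induction from the leaves, $w_1$ on a boundary circle is the parity of the number of marked edges in the branch starting with that edge. So the tree tells which regions are twisted. At least one end of each marked edge is twisted.

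For even $n$, the involution preserves one *central region*. It has index $n/2$ and is mixed if $\Gamma\ne\emptyset$. For odd $n$, it preserves one *central circle* and exchanges its two sides. This circle is unmarked, because $L$ on it is pulled back by a double covering.

### 2.3 Results used from topology

**(F1) Fibrewise comparison.** A proper semialgebraic map of locally compact sets over a base is an isomorphism on compactly supported cohomology if it is so on every fibre. This follows from the Leray spectral sequence, and it implies the corresponding isomorphism on Borel–Moore homology.

**(F2) Thickenings** [19]. Let $K$ be a simply connected finite complex of dimension $k\le d-3$, with $d\ge6$. A *$d$-thickening* of $K$ is a compact smooth $d$-manifold with simply connected boundary, homotopy equivalent to $K$. A $(2k-d+1)$-connected map from $K$ to a $d$-manifold is realized up to homotopy by an embedded thickening. That thickening is unique up to diffeomorphism if the map is $(2k-d+2)$-connected. In particular, for $d\ge2k$ there is a unique thickening that embeds in $\mathbb R^d$, called *trivial*. For $d>2k$, every stably parallelizable thickening is trivial.

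**(F3) Handles** [16]. A simply connected compact manifold of dimension at least 6 with simply connected boundary has a handle decomposition with the least number of handles in each index that its homology allows.

**(F4) Simply connected surgery** [7]. Consider a degree one normal map to a simply connected Poincaré pair of dimension $d\ge6$ that is a homotopy equivalence on the boundary. Interior surgery makes it a homotopy equivalence, subject to one obstruction. This is zero for odd $d$, one eighth of the difference of signatures for $d\equiv0\pmod4$, and an Arf invariant for $d\equiv2\pmod 4$. The Arf invariant can be cancelled at the cost of adding the Kervaire sphere to the boundary.

**(F5) Surgery with fundamental group $\mathbb Z/2$** [21, §§10, 13A, 13B], [15]. Let $X^m$ be closed, with $m\ge7$ and $\pi_1X=\mathbb Z/2$, and let $u$ generate $H^1(X;\mathbb Z/2)$. The Whitehead group vanishes. The surgery group $L_{m+1}$ vanishes if $X$ is orientable and $m\equiv0\pmod4$. It is $\mathbb Z/2$ if $m+1\equiv 2+c\pmod4$, where either $c=1$ and $X$ is orientable, or $c\in\{0,2\}$ and $X$ is nonorientable. In these cases every $k\in H^{m+1-c}(X\times I,\partial;\mathbb Z/2)$ is the Kervaire class of a PL normal map to $X\times I$ rel boundary with obstruction $\langle u^ck,[X\times I]\rangle$.

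**(F6) Codimension three** [21, §11], [11]. Consider a homotopy equivalence from a compact PL manifold to a PL manifold whose dimension is larger by at least three. If it embeds boundary in boundary, it is homotopic rel boundary to a proper PL embedding (Browder, Casson, Haefliger, Sullivan and Wall). In these codimensions, concordant PL embeddings are ambient isotopic.

## 3. Cohomology of the intersection

Put $B=S^{n-1}\setminus Z$. Fix $\varepsilon>0$ small enough that $\{|q|\ge\varepsilon\}$ is a deformation retract of $B$. We also require that the points where $A(\omega)$ has an eigenvalue in $[-\varepsilon,\varepsilon]$ form disjoint collars of the circles, on which this eigenvalue is unique, simple and without critical points. Its eigenline extends $L$ over the collars.

Let $N(\omega)$ be the sum of the eigenspaces with eigenvalue at most $-\varepsilon$. Consider the closed sets
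$$E=\{(\omega,x)\in S^2\times\mathbb R^n:x\in N(\omega)\},\qquad \mathcal B=\{(\omega,x)\in S^2\times S^{n-1}:\omega\cdot q(x)\le-\varepsilon\},$$
and let $S(E)$ be the set of unit vectors in $E$. For fixed $\omega$, the fibre of $\mathcal B$ deformation retracts onto that of $S(E)$. For fixed $x$ with $|q(x)|\ge\varepsilon$, the fibre of $\mathcal B$ is a spherical cap. By (F1), the maps
$$S(E)\hookrightarrow\mathcal B\to B\tag{1}$$
are homology isomorphisms.

For a locally closed semialgebraic set $\Omega\subset S^2$ and any coefficient group, put
$$h^j(\Omega)=H^{BM}_{n-1-j}(E|\Omega).$$
The set of vectors of length at most one in $E$ deformation retracts to $S^2$. So the boundary map and Alexander duality give
$$h^j(S^2)\cong H_{n-2-j}(B)\cong\tilde H^j(Z)\qquad(j<m).\tag{2}$$

The function $n-\dim N(\omega)$ is the index function with each circle moved slightly to its lower side and assigned to the lower region. We call the resulting pieces *shifted regions*. For a shifted region $R$ of index $i$, the Thom isomorphism gives
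$$h^j(R)=H_{i-1-j}(\overline R,\partial_-R).$$
Here $\partial_-R$ is the boundary shared with lower regions, and the coefficients are twisted by the orientation of $N$. Since $\overline R$ is a planar surface, we obtain Table 1.

**Table 1.** Integral contribution of a region of index $i$ with $v\ge1$ neighbours.

| Region | $h^{i-3}$ | $h^{i-2}$ | $h^{i-1}$ |
|---|---|---|---|
| untwisted minimum | 0 | $\mathbb Z^{v-1}$ | $\mathbb Z$ |
| twisted minimum | 0 | $\mathbb Z^{v-2}$ | $\mathbb Z/2$ |
| mixed | 0 | $\mathbb Z^{v-2}$ | 0 |
| untwisted maximum | $\mathbb Z$ | $\mathbb Z^{v-1}$ | 0 |
| twisted maximum | 0 | $\mathbb Z^{v-2}\oplus\mathbb Z/2$ | 0 |

If $\Gamma=\emptyset$, the same formula gives $\mathbb Z$ in degrees $n/2-3$ and $n/2-1$.

Filtering by the closed sets $\{n-\dim N\le i\}$ gives a spectral sequence that starts from the groups $h^*(R)$. Call a minimum and a maximum *linked* if a marked edge joins them.

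**Lemma 2.** *With any coefficients, the only possible differentials go from $h^{i-2}$ of a maximum of index $i+1$ to $h^{i-1}$ of a minimum linked to it. Modulo 2, each of these components is nonzero.*

**Proof.** A region of index $i$ contributes only in degrees $i-3$, $i-2$ and $i-1$. It contributes in degree $i-3$ only if it is a maximum, and in degree $i-1$ only if it is a minimum. A differential lowers the index and raises the degree by one. It must therefore go from a maximum of index $i+1$ to minima of index $i$, in the stated degrees.

The source consists of multiples of the fundamental class of $E$ over the maximum. Over each boundary circle $O$, the boundary of this class is the hyperplane subbundle $N'$ of $N|O=N'\oplus L$. If $L|O$ is orientable, then $N'$ bounds half of $N|O$. Otherwise $N'$ is dual modulo 2 to $w_1(L)\neq0$, and corresponds under the Thom isomorphism to a point of $O$. ∎

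Let $\Theta_i$ be the abelian group with one generator $x_R$ for each minimum $R$ of index $i$, and one generator $y_{R'}$ for each twisted maximum $R'$ of index $i+1$. Its relations are
$$2x_R=0\quad(R\text{ twisted}),\qquad\sum_{R\text{ linked to }R'}x_R=2y_{R'}\quad(R'\text{ a maximum of index }i+1),$$
where $y_{R'}$ means $0$ if $R'$ is untwisted.

**Theorem 1.** *Let the net be regular with $\Gamma\ne\emptyset$, and let $0\le j<m$. Then $\tilde H^j(Z;\mathbb Z)$ is the direct sum of $\Theta_{j+1}$ and a free group. Its rank $b_j$ is the sum of the ranks of the groups $h^j(R)$ in Table 1. Its torsion is a sum of copies of $\mathbb Z/2$ and $\mathbb Z/4$.*

**Proof.** One of any two linked regions is twisted, so all differentials vanish rationally. This gives $b_j$.

Put $i=j+1$. Over $\mathbb Z$, a differential starts at an untwisted maximum and ends at twisted minima, so Lemma 2 determines it. The bottom filtration piece of $\tilde H^j(Z)$ is thus generated by the $x_R$, subject to the relations that involve no $y_{R'}$. Its torsion is killed by 2. The next quotient is the sum of the groups $h^j$ of the regions of index $i+1$. Its torsion consists of one $\mathbb Z/2$ for each twisted maximum. The last quotient is a subgroup of a free group.

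It remains to compute twice a lift of each such $\mathbb Z/2$. Lift the mod 2 fundamental class over a twisted maximum $R'$ to an integral chain $c$. Then $\partial c=2y-z$, where $y$ represents the element of order two and $z$ lies over indices at most $i$. That element survives in the spectral sequence, so we may take $y$ to be a cycle. Then $z$ is a cycle, and by Lemma 2 it equals $\sum_{R\text{ linked to }R'}x_R$ up to twice a combination of the $x_R$. Adjusting $y$ by that combination gives the stated relation. ∎

## 4. Construction of cobordisms

### 4.1 Two settings

We treat two situations at once.

**Setting I.** We have one net with $e\ge12$, and a closed semialgebraic set $\Omega\subset S^2$ with $\Omega\cap-\Omega=\emptyset$. Let $M$ be the hemisphere $x_0\ge0$ of the unit sphere in $\mathbb R\mathbf e_0\oplus\mathbb R^n$, so that $\partial M=S^{n-1}$. Put $\Delta=S^2$. Define $\hat N(\omega)=\mathbb R\mathbf e_0\oplus N(\omega)$ for $\omega\in\Omega$, and $\hat N(\omega)=N(\omega)$ otherwise.

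**Setting II.** We have a polynomial family of symmetric matrices $A^t(\omega)$, $t\in[0,1]$, which is odd in $\omega\in S^2$ and regular for every $t$. Its indices are at least $\nu$, where $3\nu\ge n+12$. Only $A^0$ and $A^1$ are required to be linear in $\omega$; their intersections are $Z$ and $Z'$. Let $M=S^{n-1}\times[0,1]$ and $\Delta=S^2\times[0,1]$. Let $\hat N(\omega,t)$ be the space $N$ of $A^t(\omega)$, with $\varepsilon$ chosen uniformly in $t$. In this setting all sets and maps are understood to be compatible with $x\mapsto-x$.

In both settings $\dim M=n$. The space $T=S^2\times M$ fibres over $\Delta$, and its fibres are spheres or hemispheres of dimension at least $n-1$. For fixed $t$, with the index taken constant on rays, we have
$$\operatorname{ind}(\omega+\omega')\le\operatorname{ind}\omega+\operatorname{ind}\omega'-12,\qquad\operatorname{ind}\omega+\operatorname{ind}(-\omega)\ge n-1,\qquad\operatorname{ind}\omega\ge12.\tag{3}$$

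For $Y\subset T$ write $\partial Y=Y\cap\partial T$. Let $\mathcal B\subset\partial T$ be the set from Section 3, taken at both ends in Setting II. Put
$$C=\{x\in\hat N\}\subset T,\qquad C^\perp=\{x\perp\hat N\}\subset T .$$
Then $C$ is compact, $\partial C\subset\mathcal B$, and $C^\perp\cap\mathcal B=\emptyset$. We use three notions.

- A set $Y\subset T$ is *admissible* if it is compact and semialgebraic and $\partial Y\subset\mathcal B$.
- It has *depth at least $s$* if, for every $j$, its part over the open set $\{\operatorname{ind}\ge j\}\subset\Delta$ has dimension at most $n-j-s$. Taking closures preserves this property.
- It is *convex* if, for every interior point $x$ of $M$, the convex hull of $Y_x=\{\omega:(\omega,x)\in Y\}$ in $\mathbb R^3$ misses $0$ and projects radially onto $Y_x$.

The set $C$ is admissible and has depth at least $-2$. The aim is to make it convex without changing its homology.

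**Proposition 1.** *There is a convex admissible set $Y$ of depth at least $-2$, together with an isomorphism $H_*(C,\partial C)\cong H_*(Y,\partial Y)$ induced by an embedding that fixes $\partial C$.*

### 4.2 Saturation

Let $\pi$ be the orthogonal projection onto $\hat N$. The *trail* of a point $x\notin C^\perp$ is the shortest arc in its fibre from $x$ to $\pi x/|\pi x|$. A set is *saturated* if it misses $C^\perp$ and contains the trails of its points.

Suppose $Y\supset C$ is admissible and saturated. The trails deform each fibre of $(Y,\partial Y)$ onto the corresponding fibre of $(C,\partial C)$. By (F1),
$$H_*(C,\partial C)\cong H_*(Y,\partial Y).\tag{4}$$

**Lemma 3.** *An admissible set of depth at least $s$ that misses $C^\perp$ lies in a saturated admissible set of depth at least $s-1$.*

**Proof.** Let $\Delta_k=\{\dim\hat N=k\}$. For $k=0,1,\dots$ in turn, add the trails of all current points over $\Delta_k$, and take the closure. The projection $\pi$ is continuous on $\Delta_k$, and $\dim\hat N$ is upper semicontinuous. So the closure adds points only over sets $\Delta_{k'}$ with $k'>k$.

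Adding trails raises dimension by at most one, and the frontier of a semialgebraic set has smaller dimension than the set. Hence the points still awaiting treatment always have depth at least $s$, and the final set has depth at least $s-1$.

We check that the closure creates no forbidden points. A limit of points on trails has the form $y=\alpha x+\beta u$. Here $\alpha,\beta\ge0$, the point $x$ lies in the previous set, and $u\in\hat N$ is a unit vector with $\langle x,u\rangle\ge0$. Since $\pi x\ne0$ and $\langle\pi x,u\rangle\ge0$, we have $\pi y\ne0$.

Now let $Q$ be the quadratic form of $A+\varepsilon I$, ignoring the coordinate $x_0$ in Setting I. It is nonpositive on $\hat N$, and $\hat N$ is $Q$-orthogonal to $\hat N^\perp$. Passing to the limit gives $Q(u)\le0$ and $Q(x,u)\le0$, so $Q(y)\le\alpha^2Q(x)$. If $y\in\partial T$, then either $\alpha=0$ or $x\in\partial T$. In both cases $Q(y)\le0$, which says that $y\in\mathcal B$. ∎

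### 4.3 General position

Let $F\supset\partial T$ be a closed semialgebraic subset of $T$, and let $\delta(p)$ be the distance from $p$ to $F$. Let $\theta(\omega)$ be a square matrix of polynomials of degree at most 3. For a point $p$ with sphere coordinate $x$, replace $x$ by
$$\frac{x+\delta(p)\theta(\omega)x}{|x+\delta(p)\theta(\omega)x|}.$$
For small $\theta$ this is Lipschitz-close to the identity. It therefore defines a semialgebraic homeomorphism $g_\theta$ of $T$ over $\Delta$ that fixes $F$. We call it a *perturbation*.

The values of $\theta$ at up to four distinct points $\omega$ can be prescribed independently. So up to four points outside $F$ with distinct $\omega$ move independently and submersively in their fibres. By the theorem on dimensions of fibres, a condition of codimension $c$ on their images lowers dimension by at least $c$ for generic $\theta$.

**Lemma 4.** *Let $Y$ be convex and admissible of depth at least $-2$, and let $V$ be admissible of depth at least $s$. Assume that $s\ge5$, or else that $Y=\emptyset$, $V=C$ and $s=-2$. Then there are a perturbation $g$ fixing $Y\cup\partial T$ and an admissible set $S$ of depth at least $s+8$ such that $Y\cup g(V)\cup S$ is convex.*

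**Proof.** Take $g$ small and generic, and put $Y'=Y\cup g(V)$. Consider an interior point $x\in M$ with $r$ distinct points $\omega_1,\dots,\omega_r\in Y'_x$, where $2\le r\le4$ and at most one of them lies in $Y_x$. Let $i_k$ be their indices. Put $s_k=-2$ for a point of $Y_x$ and $s_k=s$ for the others. Coincidence of $r$ sphere coordinates has codimension at least $(r-1)(n-1)$. So the set of such configurations has dimension at most
$$n-\sum_k(i_k+s_k)+(r-1).\tag{5}$$

Suppose $0$ lies in the convex hull of $Y'_x$. Since $Y_x$ is convex, Carathéodory's theorem gives a configuration as above that satisfies a minimal positive linear relation. By (3), $\sum i_k\ge n-1+12(r-2)$. Hence (5) is at most
$$r-12(r-2)-\sum s_k .$$
This is negative for $r=3,4$, and also for $r=2$ when $s\ge5$.

The remaining case is $r=2$ with $V=C$ and $\omega_2=-\omega_1$. In Setting I it is excluded because interior points of $C$ lie over $\Omega$. In Setting II the spaces $\hat N(\omega,t)$ and $\hat N(-\omega,t)$ are orthogonal, so their spheres remain disjoint under a small perturbation. Thus no such convex hull contains $0$.

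Every point of the spherical hull of $Y'_x$ outside $Y'_x$ is a positive combination of a configuration as above, with $r=2$ or $3$ linearly independent vectors. The coefficients add $r-1$ dimensions to (5). By (3), the combination has index at most $\sum i_k-12(r-1)$. These combinations therefore form a set of depth at least
$$\sum s_k+10(r-1)\ \ge\ s+8(r-1)\ \ge\ s+8 .$$

Let $S$ be the closure of this set. By compactness of $Y'$, each $S_x$ lies in the spherical hull of $Y'_x$. For $x\in\partial M$, that hull lies in the cap $\mathcal B_x$. So $S$ is admissible and $Y'\cup S$ is convex. ∎

**Proof of Proposition 1.** We construct triples $(H,Y,S)$ with the following properties:

- $H$ is a semialgebraic homeomorphism of $T$ over $\Delta$ that fixes $\partial T$;
- $Y\supset C$ is saturated and admissible, of depth at least $-2$;
- $S$ is admissible, of depth at least some $s\ge6$;
- $H(Y)\cup S$ is convex.

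Lemma 4 gives a first triple, with $Y=C$ and $s=6$. We show how to increase $s$.

Over a point of index $j$, the set $H(C^\perp)$ has codimension $\dim\hat N\ge n-j-1$ in the fibre. The part of $S$ over all such points has dimension at most $n-j-6$. Points of $S$ in $H(Y)\cup\partial T$ already avoid $H(C^\perp)$. So a generic perturbation $g$ fixing $H(Y)\cup\partial T$ moves $S$ off $H(C^\perp)$. After replacing $H$ by $g^{-1}H$, which does not change the set $H(Y)$, we may assume that $H^{-1}(S)$ misses $C^\perp$.

By Lemma 3, $H^{-1}(S)$ lies in a saturated admissible set $V$ of depth at least $s-1\ge5$. Apply Lemma 4 to $H(Y)\cup S$ and $H(V)$, obtaining $g'$ and $S'$. Since $g'$ fixes $H(Y)$ and $S\subset H(V)$, the resulting convex set equals $g'H(Y\cup V)\cup S'$. So $(g'H,\,Y\cup V,\,S')$ is a new triple, and $S'$ has depth at least $s+7$.

Once $s>n$, the set $S$ is empty and $H(Y)$ is convex. By (4), it has the required homology. ∎

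### 4.4 The cobordism

**Proposition 2.** *There are a simply connected open semialgebraic set $U\subset M$ and a smooth map $G:M\to\mathbb R^3$, equal to the quadratic maps on $\partial M$, such that $0$ is a regular value of $G$ and $W=G^{-1}(0)$ lies in $U$. Furthermore:*

1. *In Setting I, $H^j(U)\cong h^j(\Omega)$ for $j\ge1$. For $1\le j<m$, restriction to $Z$ is the natural map $h^j(\Omega)\to h^j(S^2)$.*
2. *In Setting II, the inclusions of $Z$ and $Z'$ in $U$ are homotopy equivalences.*

**Proof.** Take $Y$ from Proposition 1. Let $P$ be its projection to $M$, put $\partial P=P\cap\partial M$, and let $U=M\setminus P$. By (3), $\dim P\le n-10$, so $U$ is simply connected. Over interior points, the fibres of $Y\to P$ are contractible. By (F1),
$$H_*(P,\partial P)\cong H_*(C,\partial C).\tag{6}$$

By convexity and compactness, each interior point of $M$ has a neighbourhood and a vector $v$ such that $\omega\cdot v<0$ on the part of $Y$ over that neighbourhood. Near $\partial M$, the map $q$ extended along a collar has the same property. A partition of unity gives a map $G$ with $\omega\cdot G(x)<0$ on $Y$. A small change away from $\partial M$ makes $0$ a regular value. Clearly $W\cap P=\emptyset$.

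Duality gives $H^j(U)\cong H_{n-j}(M,\partial M\cup P)$ and $H^j(Z)\cong H_{n-1-j}(S^{n-1},B)$. Up to sign, restriction corresponds to the boundary map.

In Setting I, $M$ is a ball, so $H^j(U)\cong H_{n-1-j}(P,\partial P)$ for $j\ge1$. Since $C\setminus\partial C\cong E|\Omega$, statement 1 follows from (6), (1) and (2).

In Setting II, the boundary map at $t=0$ sends the exact sequence of the triple $(M,\partial M\cup P,\partial M)$ to that of the pair $(S^{n-1},B)$. It is an isomorphism on $H_*(M,\partial M)$. By regularity, the shifted regions move by an isotopy as $t$ varies. The Thom isomorphism on each stratum then shows that both ends of $C$ have the homology of $C$. By (6) and (1), the map $H_*(P,\partial P)\to H_{*-1}(B)$ is also an isomorphism. The five lemma gives $H^*(U)\cong H^*(Z)$, and both spaces are simply connected. The same argument applies to $Z'$. ∎

## 5. Classification of intersections in projective space

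**Theorem 2.** *Suppose two regular nets in $n$ variables have isomorphic signature trees and $3\nu\ge n+12$. Then their intersections $X$ and $X'$ are ambient isotopic in $\mathbb{RP}^{n-1}$, possibly after applying a reflection to $X'$. If $n\equiv0\pmod4$, they are also diffeomorphic.*

Here isotopy is meant in the PL sense. We use the following lemma, proved in the appendix.

**Lemma 5.** *Let $A$ and $A'$ be regular nets with isomorphic signature trees and $\nu\ge3$. After replacing $A'$ by $\pm g^TA'g$ for some $g\in O(n)$, they are joined by a polynomial family $A^t(\omega)$ that is odd in $\omega$ and regular for every $t$.*

**Proof of Theorem 2.** The labelled tree is constant along the family of Lemma 5, so we are in Setting II. Divide the sets of Proposition 2 by $\pm1$. We obtain
$$\overline W\subset\overline U\subset\mathbb{RP}^{n-1}\times I ,$$
where $\overline W$ is a cobordism from $X$ to $X'$ with trivial normal bundle. Both $X$ and $X'$ are deformation retracts of $\overline U$.

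Let $\rho:\overline U\to X$ be the resulting retraction. The stable tangent bundles of $X$ and $\overline W$ are restrictions of that of $\overline U$. Hence $(\rho,t):\overline W\to X\times I$ is a normal cobordism from the identity to the homotopy equivalence $\rho|X'$. By the surgery exact sequence, $\rho|X'$ lies in the orbit of the identity under $L_{m+1}$.

The manifold $X$ is orientable exactly when $n$ is even. If $n\equiv0\pmod4$, then $L_{m+1}=0$ by (F5), and $\rho|X'$ is homotopic to a diffeomorphism.

If $n\equiv1,2,3\pmod4$, we are in the case $c=0,1,2$ of (F5), respectively. By Section 3, $Z$ is 2-connected, so $u^c\ne0$. By Poincaré duality, some $k$ has $\langle u^ck,[X\times I]\rangle\ne0$. The generator of $L_{m+1}$ thus comes from a normal invariant of $X\times I$ rel boundary, and it fixes the identity in the PL structure set.

In every case, then, there is a PL homeomorphism $X\to X'$ that is homotopic in $\overline U$ to the inclusion of $X$. The homotopy is a homotopy equivalence $X\times I\to\overline U$ of codimension three that embeds boundary in boundary. By (F6) it can be replaced by a concordance, and the concordance by an ambient isotopy. ∎

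Let $\mathcal H$ be the net on $\mathbb C^2=\mathbb R^4$ given by $(|z|^2-|w|^2,\,2\bar zw)$. Its eigenvalues on $S^2$ are $1,1,-1,-1$. A net with $\Gamma=\emptyset$ has $4\mid n$ by [1], so it has the same tree as $\mathcal H^{\oplus n/4}$. For $n\ge24$, Theorem 2 shows that its intersection $Z$ is diffeomorphic to the complex Stiefel manifold $V_2(\mathbb C^{n/4})$. This settles the case $\Gamma=\emptyset$, $e\ge12$.

## 6. Classification of intersections in the sphere

Let $\mathcal M^m(j,t)$ be the boundary of the trivial $(m+1)$-thickening of the Moore space $S^j\cup_tD^{j+1}$, where $2\le j\le(m-1)/2$. Below the top degree, its reduced homology consists of one $\mathbb Z/t$ in degree $j$ and another in degree $m-1-j$.

Call a manifold *standard* if it is a connected sum of products $S^j\times S^{m-j}$ with $2\le j\le m/2$ and of manifolds $\mathcal M^m(j,t)$ with $t\in\{2,4\}$. It then bounds the trivial thickening of a wedge of spheres and Moore spaces. Its cohomology determines it:

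- $S^j\times S^{m-j}$ occurs $b_j$ times if $j<m/2$, and $b_j/2$ times if $j=m/2$;
- $\mathcal M^m(j,t)$ occurs once for each summand $\mathbb Z/t$ of $H^{j+1}$ if $j<(m-1)/2$, and once for every two such summands if $j=(m-1)/2$.

Put $l=\lfloor(n-3)/2\rfloor$. Call the tree *exceptional* if $n$ is odd and the central circle separates a minimum from a maximum.

**Theorem 3.** *Let the net be regular, with $e\ge12$ and $\Gamma\neq\emptyset$.*

1. *If the tree is not exceptional, then $Z$ is homeomorphic to the standard manifold with the cohomology given by Theorem 1. It is diffeomorphic to that manifold, possibly after adding the Kervaire sphere when $n\equiv1\pmod4$.*
2. *If the tree is exceptional, then $Z$ is the connected sum of a standard manifold and an $(l-2)$-connected manifold of dimension $2l-1$.*

The exception is needed. Add one variable $y$ to $\mathcal H^{\oplus k}$, with the term $-y^2$ in the first form. The tree is a single edge, and $Z$ is the unit tangent bundle of $S^{2k-1}$. For $k>4$ this is not homotopy equivalent to a product of spheres.

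The proof occupies the rest of this section.

### 6.1 Choosing half of the tree

Call a family $\mathcal A$ of regions *split* if it contains all lower neighbours of its members, and all maxima linked to its minima. The union $\Omega$ of its shifted regions is then closed. By Lemma 2, the spectral sequence of $\Omega$ is a direct summand of that of $S^2$. Hence
$$h^*(\Omega)\to h^*(S^2)\quad\text{is injective for all coefficients.}\tag{7}$$
The set $\Omega$ lies in the union of the members of $\mathcal A$ and the circles separating two members. So if $\mathcal A\cap-\mathcal A=\emptyset$, then $\Omega\cap-\Omega=\emptyset$, and Setting I applies.

For example, let $\mathcal A_i$ consist of all regions of index at most $i$ and all maxima of index $i+1$. This family is split. We now choose a split family $\mathcal A\supset\mathcal A_l$ that contains exactly one region from each antipodal pair.

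**Case $n=2l+4$.** Cut the central region along an antipodally invariant semialgebraic circle. Let $R_1$ be a half that has a lower neighbour. Regard the new circle as an upper boundary of $R_1$ and a lower boundary of $-R_1$, and shift it slightly into $R_1$. Both halves then behave as mixed regions, with $h^*$ only in degree $l$. In particular $h^*(R_1)$ injects into the group of the central region, and no differential involves either half.

Let $\mathcal A$ consist of $\mathcal A_{l+1}$, the half $R_1$, and one region from each antipodal pair of noncentral mixed regions of index $l+2$.

**Case $n=2l+3$.** Let $\mathcal F$ consist of the minima of index $l+1$ and the maxima of index $l+2$. Let $D$ be the disc on the lower side of the central circle. Let $\mathcal A$ consist of the regions of index at most $l+1$ that are not in $\mathcal F$, together with the members of $\mathcal F$ that lie in $D$. This family is split, because the central circle is unmarked and no maximum in $D$ touches it.

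In both cases $h^j(\Omega)=0$ for $j>l$. Over a field, the antipodal map preserves $\dim h^*(R)$, exchanges minima with maxima, and transposes the differential of Lemma 2. So $\dim h^*(\Omega)=\frac12\dim h^*(S^2)$. Also, $h^*(S^2)$ lies in degrees strictly between $0$ and $m$, since $\nu\ge12$. For the space $U$ of Proposition 2 we conclude that, over every field,
$$\dim H^*(U)=\tfrac12\dim H^*(Z).\tag{8}$$

### 6.2 The homotopy type of $U$

The following lemma is proved in the appendix.

**Lemma 6.** *Let $f:Z\to U$ and $f':Z\to U'$ be maps of simply connected finite complexes, injective on cohomology with all coefficients. Let $d\ge3$. Suppose that over every field:*

- *$U$ and $U'$ have no cohomology above degree $d$;*
- *$\operatorname{im}f^*\subset\operatorname{im}f'^*$;*
- *$f^*$ is onto in degrees at most $d-2$.*

*Then $U'$ is homotopy equivalent to a wedge of $U$ with spheres and Moore spaces.*

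Let $U_i$ be the space given by Proposition 2 for $\mathcal A_i$, where $3\le i\le l$. It has no cohomology above degree $i-1$. The regions outside $\mathcal A_i$ contribute only in degrees at least $i-1$, so $H^j(U_i)\to H^j(Z)$ is onto for $j\le i-2$. The family $\mathcal A_3$ is empty, so $U_3$ is contractible.

By (7), Lemma 6 applies to each pair $(U_i,U_{i+1})$ with $d=i$, and finally to $(U_l,U)$ with $d=l$. So $U$ is homotopy equivalent to a wedge $K$ of spheres and Moore spaces of dimension at most $l$. By (7) and Theorem 1, the Moore spaces have order 2 or 4.

### 6.3 Surgery

The manifold $W\subset U$ is stably framed and has boundary $Z$. Over a field, consider the map
$$\cap[W]:H^j(U)\to H_{m+1-j}(U,Z).$$
Its composite with the boundary map is, up to sign, restriction to $Z$ followed by Poincaré duality. So it is injective by (7), and bijective by (8). Since this holds over every field, $(U,Z)$ is a Poincaré pair. The inclusion $(W,Z)\to(U,Z)$ is a degree one normal map.

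We show that its signature obstruction vanishes when $n\equiv3\pmod4$. By (7), the intersection form of $(U,Z)$ is zero. Let $\tau$ be the involution of $M$ that negates the coordinates in $\mathbb R^n$. The maps $G$ and $G\tau$ agree on $\partial M$. Their zero sets are therefore cobordant rel boundary and have equal signatures. But $\tau$ carries one to the other and reverses orientation, because $n$ is odd. So $W$ has signature zero.

By (F4), we obtain a stably framed thickening $W_0$ of $K$ with boundary $Z\#\Sigma$. Here $\Sigma=S^m$, except that for $n\equiv1\pmod4$ it may be the Kervaire sphere. In either case $Z\#\Sigma$ is homeomorphic to $Z$.

### 6.4 Identifying the thickening

**Even $n$.** Here $\dim W_0=2l+1>2\dim K$. By (F2), $W_0$ is trivial, so its boundary is standard.

**Odd $n$, tree not exceptional.** Here $\dim W_0=2l$, and we must embed $W_0$ in $\mathbb R^{2l}$. Define $\mathcal A'$ like $\mathcal A$, with $-D$ in place of $D$. It is split, since the region of index $l+2$ along the central circle is not a maximum. The preceding steps give $\Omega'$, $U'$ and $W_0'$.

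The family $\mathcal A\cup\mathcal A'=\mathcal A_{l+1}$ is split, and $h^l(\Omega\cap\Omega')=0$. By Mayer–Vietoris and (7), the map
$$H^l(U)\oplus H^l(U')\to H^l(Z)$$
is injective over every field. By duality for the two Poincaré pairs, the images of $H^{l-1}(U)$ and $H^{l-1}(U')$ are the annihilators of the corresponding images in degree $l$. So together they span $H^{l-1}(Z)$.

Glue $W_0$ to $W_0'$ along the complement of a disc in $Z$. The result $V$ is simply connected, stably framed, and bounded by a homotopy sphere. By Mayer–Vietoris, $H^l(V)=0$ over every field. By (F3), $V$ has a handle decomposition without $l$-handles, while $W_0$ has one with handles of index at most $l$.

The ascending manifolds of the handles of $V$ of index greater than $l$ have dimension at most $l-1$. By general position we can isotope the cores of $W_0$ off them, and then shrink $W_0$ towards its cores. Flowing downward embeds $W_0$ in the union of the handles of $V$ of index at most $l-1$. By (F2), that union embeds in $\mathbb R^{2l}$. Thus $W_0$ is trivial, and part 1 is proved.

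**Exceptional tree.** Write $K=K_1\vee K_2$, where $K_2$ collects the summands of dimension $l$. By (F2) and general position, $K_1$ and $K_2$ have disjoint thickenings $W_1$ and $W_2$ inside $W_0$, and $W_1$ is trivial. Join them by a tube. The complement of the result is a simply connected h-cobordism. Hence $\partial W_0\cong\partial W_1\#\partial W_2$, and $\partial W_2$ is $(l-2)$-connected. Absorbing $\Sigma$ into this summand proves part 2. ∎

## 7. Classification by signature trees

For rational input, all the data above come from polynomials of degree $O(n)$ in a fixed number of variables. Triangulation and sign determination in fixed dimension take polynomial time and use only rational arithmetic [5].

Triangulate $S^2$ compatibly with the signs of two families of polynomials. The first consists of the coefficients of $\det(A(\omega)-\lambda I)$. These give $\Gamma$ and, by Descartes' rule as in [18], the indices. The second consists of the scalar products of the columns of the adjugate of $A(\omega)$. On $\Gamma$ every nonzero column spans $L$, so these signs let us follow an orientation of $L$ around each circle. Locating the antipodes of sample points gives the involution. The excess is found from sign conditions in the six variables $(\omega,\omega')$. Comparing labelled trees and computing the groups $\Theta_i$ also take polynomial time.

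**Example.** Consider the block
$$D(a,\rho)=\begin{pmatrix}(\rho-a)\omega_1+\omega_2&\omega_3\\ \omega_3&(\rho+a)\omega_1-\omega_2\end{pmatrix}.$$
In the plane $\omega_1=1$, it is singular on the circle of radius $\rho$ about $(a,0)$. It has index 2 inside the circle and index 1 outside. Its kernel makes a half turn along the circle, so the edge is marked.

Take the direct sum of seven copies of $\mathcal H$ and the eight blocks
$$-D(0,10),\qquad D(5,4),\qquad D(-5,\rho),\ -D(5,\rho)\quad(\rho=1,2,3).$$
Then $n=44$ and $\nu=19$, so all three theorems apply.

On one side, the central region of index 22 is joined to a twisted minimum $R$ of index 21. Two further paths leave $R$. Their labels are $22,23,24$ and $22,21,20,19$. The second path begins with a twisted maximum linked to $R$.

Table 1, applied to these regions and their antipodes, gives $b_{18}=b_{22}=1$ and $b_{19}=b_{21}=2$. The torsion comes from
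$$\Theta_{21}\cong\Theta_{22}\cong\langle x,y\mid2x=0,\ x=2y\rangle=\mathbb Z/4 .$$
By Theorem 3, there is a diffeomorphism
$$Z\cong(S^{18}\times S^{22})\ \#\ (S^{19}\times S^{21})\ \#\ (S^{19}\times S^{21})\ \#\ \mathcal M^{40}(19,4).$$

## 8. Conclusions

For a regular net, the signature tree plays the role that the signature sequence plays for a pencil. It gives the integral cohomology of $Z$ below the top degree without further hypotheses. It determines the isotopy type of $X$, up to reflection, when $3\nu\ge n+12$. When $e\ge12$ and the tree is not exceptional, it gives an explicit model of $Z$.

Several questions remain. We have not classified nets of excess below 12, which include all nets in fewer than 24 variables. The constant comes from our dimension counts and can probably be lowered, but at excess 0 products of spheres appear. The highly connected summand for exceptional trees has not been identified, and we do not know whether the Kervaire sphere really occurs. Finally, Section 4 uses only convexity and subadditivity of the index, so it should also be useful for systems of four or more quadrics.

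## Appendix: Proofs of Lemmas 5 and 6

**Proof of Lemma 5.** Curves in $\mathbb{RP}^2$ with the same nesting of ovals, and either both with or both without a one-sided component, are isotopic. For even $n$, moving an outermost oval around a one-sided loop exchanges its two lifts. For odd $n$, replacing $A'$ by $-A'$ exchanges all lifts. So the given isomorphism of trees is induced by an isotopy of $S^2$ that commutes with the antipodal map. After composing $A$ with this isotopy, we have two smooth odd regular families with the same curve, indices and marks.

Over a region, let $P$ be the positive eigenspace of $A$. Over a thin collar, let $P$ be the positive eigenspace with $L$ omitted. Define $P'$ and $L'$ in the same way for $A'$.

The bundles $L$ and $L'$ are isomorphic over the collars in $\mathbb{RP}^2$. For ovals, this is the equality of marks. On a one-sided component we have $\mathbb R^n=L\oplus P(\omega)\oplus P(-\omega)$. So $w_1(L)$ is determined by the rank of $P$ and by its orientability along the central circle, both of which are read from the tree. Choose an isometry $\psi:L\to L'$ that is even in $\omega$.

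We seek isometries $\varphi:P\to P'$ over the regions and collars, which agree on the lower side of each collar and differ by the summand $\psi$ on the upper side. They define an even map $g:S^2\to O(n)$ by
$$g(\omega)=\varphi(\omega)\oplus\varphi(-\omega)\ \text{ on regions},\qquad g(\omega)=\varphi(\omega)\oplus\psi(\omega)\oplus\varphi(-\omega)\ \text{ on collars}.$$

The line bundles $\operatorname{Hom}(\det P,\det P')$ glue by $\psi$ to a line bundle on $S^2$, which is trivial. Fix a unit section and require it to equal $\det\varphi$. The choices for $\varphi$ at a point then form a copy of $SO(j)$ with $j\ge3$. This space is connected, and its fundamental group $\mathbb Z/2$ is preserved by stabilization.

Take a triangulation of $S^2$ lifted from $\mathbb{RP}^2$ in which the collars are subcomplexes. Then $\varphi$ exists over the 1-skeleton, with an obstruction $o(\sigma)\in\mathbb Z/2$ on each triangle $\sigma$. Changing $\varphi$ on edges changes $o$ by an arbitrary coboundary, so only $\sum o(\sigma)$ matters. The map $g$ is already defined on the 1-skeleton of $\mathbb{RP}^2$, and its class on the boundary of the image of $\sigma$ is $o(\sigma)+o(-\sigma)$. These boundaries sum to zero modulo 2. Hence $\sum o(\sigma)=0$, and $\varphi$ exists. We take it to be smooth.

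We can also make $g:\mathbb{RP}^2\to O(n)$ null-homotopic. Since $\nu\ge3$, there is a unit section $v(\omega)\in P(\omega)$ over all of $S^2$: choose it over the collars and extend it over the regions. Composing $\varphi$ with the reflection in $v$ multiplies $g$ by the reflections in $v(\omega)+v(-\omega)$ and $v(\omega)-v(-\omega)$. Along a projective line, the first vector closes up and the second changes sign. So this operation changes the class of $g$ in $\pi_1O(n)=\mathbb Z/2$. We may therefore assume that $g$ is trivial on $\pi_1$. Since $\pi_2O(n)=0$, it is then homotopic to a constant.

The families $A$ and $g^TA'g$ preserve the same splittings and have the same signs on the summands. Their eigenvalues on $L$ vanish simply along $\Gamma$, with the same coorientation. So the segment between them consists of odd regular families. Concatenate the isotopy, this segment, and the null-homotopy of $g$. Regularity is a $C^1$-open condition, so the resulting path can be approximated by an odd polynomial path with the same ends. ∎

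**Proof of Lemma 6.** Both $U$ and $U'$ have the homotopy type of complexes of dimension at most $d$. Regard $f$ and $f'$ as inclusions. The pairs $(U,Z)$ and $(U',Z)$ are $(d-1)$-connected, by the hypotheses on cohomology.

The only obstruction to deforming $U$ into $Z$ lies in $H^d(U;\pi_d(U,Z))$. It restricts to zero on $Z$, so it vanishes by injectivity. Thus there is a map $s:U\to Z$ with $fs\simeq\mathrm{id}$. Likewise there is $s':U'\to Z$ with $f's'\simeq\mathrm{id}$.

The map $(s'f')^*$ is the identity on $\operatorname{im}f'^*$, which contains $\operatorname{im}f^*$. Hence $(fs')(f's):U\to U$ induces the identity on cohomology over every field, and is a homotopy equivalence. We may therefore regard $U$ as a subcomplex of $U'$ with a retraction $r$. The cohomology of $(U',U)$ over any field lies in degrees $d-1$ and $d$. Up to homotopy, $U'$ is obtained from $U$ by attaching cells of these two dimensions.

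The attaching maps of the $(d-1)$-cells are null-homotopic, because $U$ is a retract. These cells give $U\vee J$, where $J$ is a wedge of $(d-1)$-spheres. After modifying each sphere by an element of $\pi_{d-1}U$, we may assume that $r|J$ is null-homotopic.

Since $U$ is simply connected, $\pi_{d-1}(U\vee J)=\pi_{d-1}U\oplus\pi_{d-1}J$. The first projection is induced by $r$, which extends over the $d$-cells. So all the $d$-cells attach to $J$. Putting their attaching matrix in Smith normal form gives a wedge of spheres and Moore spaces. ∎
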